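\documentclass[10pt,aps,prd,nofootinbib,onecolumn,notitlepage]{revtex4-2}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\Id}{\mathbb{I}}
\newcommand{\Nm}{\mathbb{N}}
\newcommand{\Rm}{\mathbb{R}}
\newcommand{\Jm}{\mathbb{J}}
\newcommand{\Mm}{\mathbb{M}}
\newcommand{\Ym}{\mathbb{Y}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\eq}{\vec e_q}
\newcommand{\ep}{\vec e_p}
\newcommand{\jb}{{\bar\jmath}}

\begin{document}

\title{Two-arm optomechanical transfer factors and readout-independent bounds for beamtube scattered light noise in gravitational wave detectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Light scattered in the beamtubes of a gravitational-wave detector is currently converted into strain noise with a three-mirror model, which has one arm, one moving mirror and no power recycling. A baffle, however, perturbs one of two unequal arms, and stray light recombines at all four test masses. In this work, we solve the linearized dual-recycled Fabry--P\'erot Michelson interferometer for such sources in closed form, without expanding in frequency, radiation pressure, detuning or arm imbalance. The three-mirror transfer factors are a special case. The equivalent strain depends on the output optics through a single complex number per frequency. This yields the exact minimum of the backscattering noise over all linear dark-port readouts, which contains a radiation-pressure term absent from the three-mirror estimate. We also bound the noise from above by a multiple of the quantum noise that is independent of the operating point. For Cosmic Explorer, the three-mirror model overestimates the radiation-pressure coupling at the end mirrors by a factor of 2.6. It also omits a power-recycled path, known from Advanced Virgo, which signal extraction makes dominant below 8~Hz when the arm powers differ by 2\%.
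\end{abstract}

\maketitle

\section{Introduction}

Stray light limits the low-frequency sensitivity of ground-based gravitational-wave (GW) detectors, and it constrains the beamtube and baffle design of Cosmic Explorer (CE) and the Einstein Telescope (ET). A beamtube noise budget has two steps. The first computes the field that a moving baffle adds to the arm cavity mode~\cite{Flanagan94,Vinet96}. The second converts this field into strain, which was long done with a phase term and a radiation-pressure term of constant optical gain~\cite{Ottaway12,Fritschel13}.

Andr\'es-Carcasona~\cite{AC26} recently replaced the second step by transfer factors that include the signal extraction cavity, its detuning and the homodyne angle. These factors have since been used to study coherence between baffles~\cite{Coherence26}, in connection with a beamtube shaking experiment at LIGO~\cite{Chick26}. They describe a three-mirror cavity in which only the end test mass (ETM) moves, with a doubled susceptibility standing in for the input test mass (ITM).

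That reduction has two limitations for stray light. First, a source in one arm drives the common mode as strongly as the differential mode, and the common mode stores light for much longer. Second, with strong signal extraction a differential perturbation survives for only about one round trip, so it matters which test mass it reaches first.

In this paper, we remove both limitations. We derive closed-form transfer factors for two unequal arms, four moving test masses and both recycling cavities [Eq.~\eqref{eq:T}]. We then find the lowest backscattering noise that any dark-port readout can reach [Eq.~\eqref{eq:floor}], and an upper bound valid at every operating point [Eq.~\eqref{eq:upper}].

The closest earlier two-arm treatment is that of W\k{a}s, Gouaty and Bonnand~\cite{Was21}. For the end benches of Advanced Virgo, without signal recycling, they identified a ``recycled radiation pressure'' path, modeled it to first order in the power imbalance, and fitted it to data. That mechanism is theirs, and related couplings are known for laser noise~\cite{Somiya06,Izumi17}. Here we obtain its exact form with arbitrary signal extraction and show that no dark-port readout removes it for both arms. For identical arms, the response to an intracavity field is contained in the lossy input-output relations of Ref.~\cite{BC01}. Transfer functions from several injection points were computed for Advanced LIGO in Ref.~\cite{Yamamoto06}, and any given configuration can be evaluated numerically~\cite{Corbitt05}. To our knowledge, the general closed form and the two bounds have not been given before.

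\section{Model and conventions}\label{sec:model}

We consider two arms, $j=1,2$, of length $L$. They are joined by a beamsplitter to a power recycling mirror (PRM) and a signal extraction mirror (SEM). We write $\jb$ for the other arm and set $\sigma_1=1$, $\sigma_2=-1$. The arm index is omitted from equations that concern a single arm. The notation is collected in Tab.~\ref{tab:notation}.

A field, in units of $\sqrt{\rm W}$, is the sum of a carrier $\bar E$ and a fluctuation $q+ip$. We represent the fluctuation by the two-photon vector $q\,\eq+p\,\ep$~\cite{Caves85} at frequency $\Omega=2\pi f$, and use
\begin{equation}
\Rm(\phi)=\begin{bmatrix}\cos\phi&-\sin\phi\\ \sin\phi&\cos\phi\end{bmatrix},\qquad
\Jm=\Rm(\pi/2),\qquad
\Nm=\begin{bmatrix}0&0\\1&0\end{bmatrix},\qquad z=e^{-i\Omega L/c}.
\end{equation}
One pass through the signal extraction cavity is $\mathbb{L}_s=e^{-i\Omega L_s/c}\Rm(\varphi_s)$. The readout $y$ is the projection of the field transmitted by the SEM onto $(\sin\zeta,\cos\zeta)$. As in Ref.~\cite{AC26}, tuned resonant sideband extraction (RSE) with phase readout corresponds to $\varphi_s=\zeta=\pi/2$. Power spectral densities (PSDs) are one-sided.

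\begin{table}[htbp]
\centering
\begin{tabular}{c|l}
\hline
\textbf{Variable}&\textbf{Description}\\ \hline\hline
$r_{ij},t_{ij};\ r_{ej},t_{ej}$&Amplitude reflectivity and transmissivity of the ITM and ETM of arm $j$\\
$r_p;\ r_s,t_s$&Corresponding quantities for the PRM and SEM\\
$\beta_1,\beta_2$&Beamsplitter power fractions, $\beta_1+\beta_2=1$\\
$L_p,\ L_s$&Distances from the ITMs to the PRM and SEM\\
$P_j$&Circulating power in arm $j$\\
$\chi_{ij},\ \chi_{ej}$&Mechanical susceptibilities, $-1/(m\Omega^2)$ for a free mass\\
$\varphi_s,\ \zeta$&Signal extraction tuning and homodyne angle\\
$k=\omega/c=2\pi/\lambda$&Laser wavenumber\\ \hline
\end{tabular}
\caption{Notation. The four susceptibilities are arbitrary functions of frequency.}
\label{tab:notation}
\end{table}

The model makes the following assumptions, and ``exact'' will mean that no others are made.
\begin{enumerate}
\item There is one spatial mode, and the equations are linear in the fluctuations and in the test mass displacements. The baffle motion may be large.
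\item The beamsplitter and the ITMs are lossless. The round-trip arm loss is included in $r_e$, and the recycling mirrors may be lossy.
\item The beamsplitter and the recycling mirrors are fixed, no servo acts on the laser, and the audio-frequency delay of the Schnupp asymmetry is neglected.
\item The arms and the power recycling cavity are resonant, and the carrier is on a dark fringe.
\end{enumerate}
Appendix~\ref{app:general} gives the transfer factors without the fourth assumption.

Stray light is described by four vectors $\vec s_a$, with $a\in\{i1,e1,i2,e2\}$. Each is a field added to the beam that has just left test mass $a$, divided by the carrier at that point. Apart from a known delay, a source anywhere in the beamtube is equivalent to $\vec s_i$ if it travels towards the ETM, and to $\vec s_e$ otherwise. With this placement, backscattered light does not push a mirror in the act of recombining on it. Appendix~\ref{app:node} justifies this for scattering by surface roughness and treats the alternative.

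\section{Transfer functions}\label{sec:TF}

We state the solution here and derive it in Appendix~\ref{app:derivation}. The optical response of one arm is described by
\begin{equation}\label{eq:armdefs}
G=\frac{1+r_i}{1-r_i},\qquad
Y=G\,\frac{1-r_ez^2}{1+r_ez^2},\qquad
\eta=\frac{2r_ez}{(1+r_e)(1+r_ez^2)},
\end{equation}
together with $\alpha=1-1/G$, $Y_0=Y|_{\Omega=0}$ and $\Lambda=Y_0Y/G$. The arm reflectivity is $(1-Y)/(1+Y)$, so a dark fringe means that $Y_0$ is the same in both arms. The gains $G_j$, the powers and the masses may all differ.

Radiation pressure enters through
\begin{equation}\label{eq:K}
\K_e=\frac{8\pi P\chi_e}{\lambda c}\,(1+r_e^2-t_e^2),\qquad
\K_i=\frac{4\pi P\chi_i}{\lambda c}\,\alpha^2(1+r_e)^2,
\end{equation}
in the combinations
\begin{equation}\label{eq:AB}
A=\frac{(1+r_e)z}{1+r_ez^2}\,\K_e+\frac{1-\Lambda^2}{2\eta}\,\K_i,\qquad
B=-\frac{r_ez^2}{1+r_ez^2}\,\K_e+\frac{(1+\Lambda)Y_0}{2}\,\K_i .
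\end{equation}

Power recycling couples the arms. We define
\begin{equation}\label{eq:WH}
Y_p=\frac{1-r_pe^{-2i\Omega L_p/c}}{1+r_pe^{-2i\Omega L_p/c}},\qquad
D=Y_p+\beta_1Y_1+\beta_2Y_2,\qquad
W_j=\frac{Y_p+Y_\jb}{D},\qquad H_j=W_jG_j\eta_j,
\end{equation}
and
\begin{equation}\label{eq:Ydkappa}
Y_d=\sum_j\beta_\jb W_jY_j,\qquad \kappa=\sum_j\beta_\jb W_jH_jA_j .
\end{equation}
The four sources then reach the dark port only through the vector
\begin{equation}\label{eq:b}
\vec b=\frac{H_1+H_2}{2}\sum_a g_a\,(\Id-\mu_a\Nm)\,\vec s_a ,
\end{equation}
where
\begin{align}
g_{ej}&=\frac{2\sigma_jH_j}{H_1+H_2}, &
\mu_{ej}&=B_j+\frac{\beta_j\,(H_jA_j-H_\jb A_\jb)}{Y_p+Y_\jb},\label{eq:mue}\\
g_{ij}&=z\,g_{ej}, &
\mu_{ij}&=\mu_{ej}+\K_{ej}.\label{eq:mui}
\end{align}
None of these coefficients depends on the SEM or on the readout.

With $\rho_s=r_se^{-2i\Omega L_s/c}$ and $\zeta_\pm=\zeta\pm\varphi_s$, the readout is $y=\sum_a\vec{\mathbb T}_a^\dagger\vec s_a$. The transfer factors are
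\begin{equation}\label{eq:T}
\boxed{\;\vec{\mathbb T}_a^\dagger=t_se^{-i\Omega L_s/c}E_0\,\frac{H_1+H_2}{2\mathcal D}\;g_a\,\big[\,N_q-\mu_aN_p\quad N_p\,\big]\;}
\end{equation}
where $E_0=(1+r_{ej})\sqrt{\beta_\jb P_j/G_j}$, which is the same for both arms, and
\begin{align}
N_q&=(1+Y_d)\sin\zeta_+-\rho_s(1-Y_d)\sin\zeta_--\kappa\,(\cos\zeta_++\rho_s\cos\zeta_-),\label{eq:Nq}\\
N_p&=(1+Y_d)\cos\zeta_+-\rho_s(1-Y_d)\cos\zeta_-,\label{eq:Np}\\
\mathcal D&=(1+Y_d)^2-2\rho_s(1-Y_d^2)\cos2\varphi_s+\rho_s^2(1-Y_d)^2-2\kappa\rho_s\sin2\varphi_s .\label{eq:det}
\end{align}

To calibrate the readout, we displace the ETMs by $\pm\delta L/2$. This is the source $\vec s_{ej}=-\sigma_jk\,\delta L\,\ep$. Wherever the response to it is nonzero, the equivalent strain\footnote{As in Ref.~\cite{AC26}, we define $h=\delta L/L$. This is the GW strain at frequencies well below the free spectral range.} of the stray light is
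\begin{equation}\label{eq:h}
\boxed{\;h=-\frac{\lambda}{4\pi L}\sum_a g_a\big[s_{a,p}+(\theta-\mu_a)\,s_{a,q}\big],\qquad \theta=\frac{N_q}{N_p}\;}
\end{equation}
The optical spring denominator $\mathcal D$ has canceled. The output optics enter only through $\theta$, which is common to all sources.

This structure is not specific to a single SEM. Any linear time-invariant system attached to the dark port, if it injects no carrier, is driven by the sources only through $\vec b$. Its output is therefore proportional to $b_p+\theta b_q$ for some complex $\theta(\Omega)$. Feedback from that output to the test masses adds a multiple of the output to $b_p$, which changes only the overall factor. Equation~\eqref{eq:h} thus holds, with the same $g_a$ and $\mu_a$, for filter cavities, amplifiers and combinations of several detectors.

For identical arms, $\beta_j=1/2$, $\chi_i=0$ and a doubled $\chi_e$, the differential mode decouples and obeys the three-mirror equations. In that case $\vec{\mathbb T}_{i1}^\dagger/\sqrt P$ and $\vec{\mathbb T}_{i1}^\dagger/(z\sqrt P)$ are, up to a sign, the two transfer factors in Eqs.~(13) and (14) of Ref.~\cite{AC26} for resonant arms. Both describe light traveling towards the ETM.

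\subsection{Approximate expressions}\label{sec:approx}

We now take $\Omega L/c\ll1$, $G_j\gg1$, $Y_0\ll1$ and short recycling cavities. We also take $f$ well above the common-mode pole, which is about $0.6$~Hz in LIGO~\cite{Martynov16}, so that $|Y_p+Y_0|\ll G_j\Omega L/c$. Then
\begin{equation}
\eta\simeq\tfrac12,\qquad Y_j\simeq \frac{iG_j\Omega L}{c},\qquad A_j\simeq\K_j\equiv\K_{ij}+\K_{ej},\qquad H_1\simeq H_2\simeq\frac{G_1G_2}{2(\beta_1G_1+\beta_2G_2)} .
\end{equation}
Since $P_j\propto\beta_jG_j$, Eq.~\eqref{eq:mue} becomes $g_{ej}\simeq\sigma_j$ and
\begin{equation}\label{eq:muapprox}
\mu_{ej}\simeq-\frac{\K_{ej}}{2}+\frac{P_j}{P_1+P_2}\,(\K_j-\K_\jb)\,\frac{f_0}{if},\qquad f_0\equiv\frac{c}{4\pi L}.
\end{equation}

For nearly equal arms and masses we write $\K_j=\K(1+\sigma_j\Delta)$. For free masses, $\K=-(f_K/f)^2$ with $f_K^2=8P/(\pi\lambda cm)$, and $\Delta$ is half the fractional difference of $P/m$ between the arms. To leading order in each term,
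\begin{equation}\label{eq:musimple}
\mu_a\simeq\K\left[\pm\frac14+\sigma_j\Delta\,\frac{f_0}{if}\right],
\end{equation}
with the upper sign for an ITM and the lower sign for an ETM. The three-mirror factors correspond instead to $\mu_a\simeq\K/2$ for every source.

For tuned RSE with phase readout, Eqs.~\eqref{eq:Nq} and \eqref{eq:Np} give $\theta=-\kappa/(Y_s+Y_d)$, with $Y_s=(1+\rho_s)/(1-\rho_s)$. Using $\kappa\simeq G\K/2$, the coupling of the amplitude quadrature relative to the phase quadrature is
\begin{equation}\label{eq:ratio}
\theta-\mu_a\simeq-\K\left[\frac{f_0}{f_d+if}\pm\frac14+\sigma_j\Delta\,\frac{f_0}{if}\right],\qquad f_d=\frac{2f_0}{G}\,\frac{1+r_s}{1-r_s},
\end{equation}
where $f_d$ is the differential-mode pole. In Refs.~\cite{AC26,Coherence26}, the bracket at $f\ll f_d$ is
\begin{equation}\label{eq:Gamma}
\Gamma^{\rm RSE}=\frac{1-r_ir_s}{(1-r_i)(1+r_s)}=\frac{f_0}{f_d}+\frac12 .
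\end{equation}

Equation~\eqref{eq:ratio} corrects this in two ways. Even for identical arms, the gain is $\Gamma^{\rm RSE}-1/4$ at an ITM and $\Gamma^{\rm RSE}-3/4$ at an ETM. For unequal arms there is also a recycled term, which scales as $f^{-3}$ and exceeds the first term in the bracket below
\begin{equation}\label{eq:cross}
f_\times\simeq|\Delta|\,f_d .
\end{equation}
For $r_s=0$ this is the path of Ref.~\cite{Was21}, whose imbalance parameter is $2\Delta$. Signal extraction weakens the differential path but leaves the recycled one unchanged, so it raises $f_\times$ by the factor $(1+r_s)/(1-r_s)$.

\section{Noise estimations}

\subsection{Diffraction}

Consider a baffle in arm $j$ at distance $\ell$ from the ITM, with transverse motion $x_\perp$. In the linear regime, one pass multiplies the mode by $1+(\delta a_R+i\delta a_I)x_\perp$, where the coefficient comes from an optical simulation~\cite{AC26}. By reciprocity it is the same in both directions. With $\delta\vec a=(\delta a_R,\delta a_I)^T$, the two passes give
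\begin{equation}
\vec s_{ij}=e^{i\Omega\ell/c}\,\delta\vec a\,x_\perp,\qquad
\vec s_{ej}=e^{i\psi}\,\delta\vec a\,x_\perp,\qquad \psi=\Omega(L-\ell)/c .
\end{equation}
Inserting them into Eq.~\eqref{eq:h} yields
\begin{equation}\label{eq:diff}
\Sp_h^{\rm diff}=\left(\frac{\lambda}{4\pi L}\right)^2|g_{ej}|^2
\Big|2\cos\psi\,\big[\delta a_I+(\theta-\mu_{ej})\delta a_R\big]-e^{-i\psi}\K_{ej}\,\delta a_R\Big|^2\Sp_{x_\perp}.
\end{equation}
Under the conditions of Eq.~\eqref{eq:ratio}, this reduces to
\begin{equation}
\Sp_h^{\rm diff}\simeq4\left(\frac{\lambda}{4\pi L}\right)^2
\left|\delta a_I-\K\left(\frac{f_0}{f_d+if}+\sigma_j\Delta\frac{f_0}{if}\right)\delta a_R\right|^2\Sp_{x_\perp}.
\end{equation}
The factor of 4 counts the two coherent passes, and it must be dropped if $\delta\vec a$ is already a round-trip coefficient. The balanced low-frequency gain is $\Gamma^{\rm RSE}-1/2$, which shifts the cancellations between $\delta a_I$ and $\delta a_R$ found in Ref.~\cite{AC26}. For free masses the recycled term is imaginary, so $\delta a_I$ cannot cancel it.

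\subsection{Backscattering}\label{sec:bs}

Each backscattering path adds a fractional field $\varepsilon e^{i(\phi_0+\Phi)}$ at one test mass. Here $\Phi=4\pi x_\parallel/\lambda$ is set by the baffle motion and $\phi_0$ is a static phase. The corresponding source is $\varepsilon\,\Rm(\phi_0)(\cos\Phi,\sin\Phi)^T$. Following Ref.~\cite{Coherence26}, we average over independent and uniform static phases, which removes the cross terms between paths.

We assume that the motion is stationary and that its distribution is invariant under $x_\parallel\to-x_\parallel$, as it is for any zero-mean Gaussian process. The cross spectrum of $\cos\Phi$ and $\sin\Phi$ changes sign under this operation, so it vanishes. Averaging the remaining diagonal matrix over rotations shows that $\vec s_a$ has the spectral matrix $\mathcal N_a\Id$, with
\begin{equation}
\mathcal N_a=\frac12\sum_{\text{paths at }a}\varepsilon^2\,(\Sp_{cc}+\Sp_{ss}).
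\end{equation}
Here $\Sp_{cc}$ and $\Sp_{ss}$ are the PSDs of $\cos\Phi$ and $\sin\Phi$, so phase wrapping is fully included.

Equation~\eqref{eq:h} now gives
\begin{equation}\label{eq:Sbs}
\Sp_h^{\rm bs}=\left(\frac{\lambda}{4\pi L}\right)^2\sum_a|g_a|^2\mathcal N_a\left(1+|\theta-\mu_a|^2\right).
\end{equation}
We call the first term, $\Sp_0=(\lambda/4\pi L)^2\sum_a|g_a|^2\mathcal N_a$, the phase-only noise.

\subsection{Minimum over all readouts}

We introduce weights $w_a\propto|g_a|^2\mathcal N_a$ with unit sum, and the mean and variance
\begin{equation}
\bar\mu=\sum_aw_a\mu_a,\qquad \mathcal V=\sum_aw_a|\mu_a-\bar\mu|^2 .
\end{equation}
Since $\sum_aw_a|\theta-\mu_a|^2=\mathcal V+|\theta-\bar\mu|^2$, Eq.~\eqref{eq:Sbs} becomes
\begin{equation}\label{eq:floor}
\boxed{\;\Sp_h^{\rm bs}=\Sp_0\left(1+\mathcal V+|\theta-\bar\mu|^2\right)\;\ge\;\Sp_0\,(1+\mathcal V)\;}
\end{equation}
The right-hand side contains no property of the output optics, so it bounds every linear dark-port readout.

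The bound is attained. Splitting the output between two homodyne detectors at orthogonal angles, as in dual-readout schemes~\cite{Meinders15,Bottner25}, measures an invertible linear image of $\vec b$. The two outputs can then be combined to give $\theta=\bar\mu$ at each frequency. This minimizes the scattered light noise alone and need not minimize the quantum noise.

In the three-mirror estimate all $\mu_a$ coincide. Then $\mathcal V=0$, and the radiation-pressure term can be canceled completely, as in variational readout~\cite{Kimble01}. Reference~\cite{AC26} suggests using the homodyne angle in this way. Equation~\eqref{eq:floor} shows that complete cancellation remains possible for sources at one test mass, but not for the beamtubes as a whole. For four equally strong sources, Eq.~\eqref{eq:musimple} gives $\bar\mu\simeq0$ and
\begin{equation}\label{eq:Vapprox}
\frac{\Sp_h^{\rm bs}}{\Sp_0}\simeq1+|\theta|^2+\mathcal V,\qquad
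\mathcal V\simeq|\K|^2\left(\frac1{16}+\frac{\Delta^2f_0^2}{f^2}\right).
\end{equation}

Going below the bound requires another sensor, such as the end-bench photodiodes used in Ref.~\cite{Was21}. Consider adding a noiseless monitor of the amplitude quadrature in the power recycling cavity. Together with the dark port, it determines the total amplitude source in each arm (Appendix~\ref{app:derivation}). A different $\theta$ can then be chosen for each arm. Minimizing arm by arm and using $\mu_{ij}-\mu_{ej}=\K_{ej}$ replaces $\mathcal V$ by
\begin{equation}\label{eq:witness}
\mathcal V_{\rm mon}=\sum_j\frac{w_{ij}w_{ej}}{w_{ij}+w_{ej}}\,|\K_{ej}|^2 .
\end{equation}
For equal sources this is $|\K|^2/16$, so the monitor removes the imbalance term of Eq.~\eqref{eq:Vapprox}.

\subsection{Upper bound from the quantum noise}

The upper bound uses only the first assumption of Sec.~\ref{sec:model} and the source statistics of Sec.~\ref{sec:bs}. It therefore allows arbitrary detunings, moving corner optics, servos and squeezed light. The idea of comparing stray light with the vacuum at its entry port is familiar from squeezer backscatter~\cite{Chua14}. Here we apply it to the arms.

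Let test mass $a$ scatter a fraction $\mathcal L_a>0$ of the light out of the resonant mode, and let $P_a$ be the carrier power leaving it. By reciprocity, one normalized superposition of the incoming stray modes enters the resonant mode with amplitude $\sqrt{\mathcal L_a}$. Backscattered light is a classical excitation of this input. The vacuum fluctuations of the same input form a source with spectral matrix $(\hbar\omega\mathcal L_a/2P_a)\,\Id$.

Both reach the calibrated strain through the same row vector $\vec t_a^{\,\dagger}$, whatever the rest of the detector does. Hence
\begin{equation}
\Sp_h^{\rm bs}=\sum_a\mathcal N_a\|\vec t_a\|^2,\qquad
\Sp_h^{\rm loss}=\sum_a\frac{\hbar\omega\mathcal L_a}{2P_a}\|\vec t_a\|^2,
\end{equation}
where $\Sp_h^{\rm loss}$ is the quantum noise due to scatter loss. These vacuum fields are independent of all other inputs, so $\Sp_h^{\rm loss}$ cannot exceed the total quantum noise $\Sp_h^{\rm qn}$. Comparing the two sums term by term, with $n_a=2P_a\mathcal N_a/(\hbar\omega\mathcal L_a)$, gives
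\begin{equation}\label{eq:upper}
\boxed{\;\big(\min_an_a\big)\,\Sp_h^{\rm loss}\le\Sp_h^{\rm bs}\le\big(\max_an_a\big)\,\Sp_h^{\rm loss}\le\big(\max_an_a\big)\,\Sp_h^{\rm qn}\;}
\end{equation}
As a check of the normalization, for equal arms the phase part of $\Sp_h^{\rm loss}$ is $\hbar c^2(\mathcal L_i+\mathcal L_e)/(4L^2\omega P)$. This is the arm-loss limit of Ref.~\cite{Miao19}.

When the $n_a$ are equal, the backscattering budget is exactly a rescaled copy of the scatter-loss quantum noise. Moreover, $n_a(f)\le10^{-2}$ keeps the mean backscattering noise a factor of ten in amplitude below the quantum noise at every operating point with those arm powers. This condition is conservative when arm loss is a small part of the quantum noise. Its advantage is that it can be imposed on a beamtube before the recycling and readout schemes are chosen.

\section{Numerical estimates}

We substitute the representative parameters of Ref.~\cite{AC26} for LIGO, CE and the low-frequency ET interferometer (ET-LF) into the approximate formulas. The results in Tab.~\ref{tab:numbers} are direct evaluations, and no simulation is involved. For scale, the fits of Ref.~\cite{Was21} correspond to $|\Delta|\simeq0.5$--$0.9\%$ in Advanced Virgo. The LIGO Hanford arm powers in the third observing run correspond to $|\Delta|\simeq3\%$~\cite{Buikema20}.

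\begin{table}[htbp]
\centering
\begin{tabular}{l|c|c|c}
\hline
&\textbf{LIGO}&\textbf{CE}&\textbf{ET-LF}\\ \hline\hline
$L$ [km], $\lambda$ [nm]&4, 1064&40, 1064&10, 1550\\
$P$ [MW], $m$ [kg]&0.4, 40&1.5, 440&0.018, 211\\
$t_i^2$, $t_s^2$ [\%]&1.40, 32.5&1.40, 2.0&1.38, 20.0\\
$\varphi_s=\zeta$ [rad]&$\pi/2$&$\pi/2$&$\pi/2+0.6$\\
$f_0$, $f_K$ [Hz]&5964, 8.93&596, 5.22&2386, 0.684\\
Evaluation frequency [Hz]&10&5&2\\ \hline
Three-mirror model&133 (1)&2.75 (1)&40.9 (1)\\
Two arms, $\Delta=0$&124 (1.04)&1.68 (1.07)&41.6 (1.00)\\
Two arms, $\Delta=1\%$&147 (23.7)&3.37 (2.76)&43.5 (2.94)\\
Two arms, $\Delta=3\%$&328 (205)&16.9 (16.2)&59.1 (18.5)\\ \hline
\end{tabular}
\caption{Parameters and backscattering PSD ratio $\Sp_h^{\rm bs}/\Sp_0$ for four equal sources. The minimum over dark-port readouts is in parentheses. The two-arm rows use Eq.~\eqref{eq:Vapprox}. The three-mirror row is $1+|\theta-\K/2|^2$, with the same source statistics.}
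\label{tab:numbers}
\end{table}

For LIGO, $\Gamma^{\rm RSE}=14.4$ and $f_d=429$~Hz. The difference between ITM and ETM sources is small, but the imbalance is not. At $\Delta=3\%$ the recycled path dominates below $13$~Hz, and the PSD at $10$~Hz is 2.5 times the three-mirror value.

For CE, $\Gamma^{\rm RSE}=1.22$ and $f_d=832$~Hz, and both corrections matter. The balanced gains are $0.97$ at an ITM, $0.47$ at an ETM and $0.72$ for diffraction. Using $1.22$ at an ETM overestimates its radiation-pressure coupling by a factor of 2.6. On the other hand, signal extraction raises $f_\times$ by a factor of about 200, to $8.3$~Hz at $\Delta=1\%$. At this imbalance, the best dark-port readout at $5$~Hz only reaches the noise that the three-mirror model assigns to the ordinary phase readout. The absolute effect is confined to the bottom of the band, because $|\K|$ falls below unity at $5.2$~Hz.

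For ET-LF, the detuned differential response dominates. The three-mirror PSD at $2$~Hz is accurate to better than 10\% for $\Delta\le1\%$, which supports the revised ET-LF backscattering coupling of Ref.~\cite{AC26} for well-matched arms.

\section{Conclusions}

We have obtained closed-form transfer factors from beamtube stray light to the readout of a dual-recycled interferometer with unequal arms and four moving test masses. They contain the three-mirror factors as a special case and take the same optical simulation results as input.

The solution separates the output optics from the location of the source. As a consequence, the backscattering noise has an attainable minimum over all linear dark-port readouts, set by the spread of the radiation-pressure coupling among the test masses. The noise is also bounded above by a multiple of the quantum noise that does not depend on the operating point. For design purposes, the recycled path stays below the differential one at frequencies above $f_{\min}$ only if $|\Delta|\lesssim f_{\min}/f_d$. For CE at $5$~Hz this requires $|\Delta|\lesssim0.6\%$.

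The closed form omits higher-order spatial modes, recoil of the corner optics and servos acting on the laser. In particular, the pressure of non-resonant light on its first pass could modify the order-unity gains found for CE, and a multimode calculation would be needed to quantify this. The recycled term can be tested by shaking baffles in a detector with a known imbalance, since relative to the direct term it has opposite signs in the two arms.

\appendix

\section{Derivation of the transfer factors}\label{app:derivation}

\subsection{One arm}

A fractional perturbation $\vec s$ incident on the ETM changes the force on it by $2P(1+r_e^2-t_e^2)s_q/c$. An outward displacement $x_e$ adds the phase $-2kx_e$. The reflected fractional perturbation is therefore $(\Id-\K_e\Nm)\vec s$. The two sources in an arm are thus equivalent to one source after the ETM,
\begin{equation}\label{eq:combine}
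\vec s=\vec s_e+z\,(\Id-\K_e\Nm)\,\vec s_i .
\end{equation}
From here on, $x_e$ denotes the remaining ETM displacement, driven by the fluctuation that leaves the ITM.

We label the ITM fields by side (h for the arm side, a for the beamsplitter side) and direction (i for incoming, o for outgoing). At rest,
\begin{equation}
E_{\rm ho}=t_iE_{\rm ai}+r_iE_{\rm hi},\qquad E_{\rm ao}=t_iE_{\rm hi}-r_iE_{\rm ai}.
\end{equation}
We use the sum and difference variables of transmission-line theory,
\begin{equation}
V=E_{\rm ho}+E_{\rm hi},\quad U=E_{\rm ho}-E_{\rm hi},\quad
V'=E_{\rm ai}+E_{\rm ao},\quad U'=E_{\rm ai}-E_{\rm ao}.
\end{equation}
Since $t_i=\sqrt G(1-r_i)=(1+r_i)/\sqrt G$, the mirror relations are $V=\sqrt G\,V'$ and $U=U'/\sqrt G$.

If the ITM moves outwards by $x_i$, these relations hold at the displaced surface. There, fields traveling towards the ETM gain the phase $kx_i$ and the others lose it. Thus $V\to V+kx_i\Jm\bar U$ and $U\to U+kx_i\Jm\bar V$, and likewise for the primed variables. With $\xi=k\alpha x_i$, the fluctuations at the rest plane obey
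\begin{equation}\label{eq:ITM}
\delta V=\sqrt G\,\delta V'+\xi G\,\Jm\bar U,\qquad
\delta U=\delta U'/\sqrt G-\xi\,\Jm\bar V .
\end{equation}
The outward force from all four beams is $F_i=(|V|^2+|U|^2-|V'|^2-|U'|^2)/2c$. Linearizing and using Eq.~\eqref{eq:ITM} gives
\begin{equation}\label{eq:force}
c\,\delta F_i=\alpha\,(\bar V^T\delta V-G\,\bar U^T\delta U)+(1+G)\,\xi\,\bar V^T\Jm\bar U .
\end{equation}

On resonance, $\bar V=(1+r_e)\sqrt P\,\eq$ and $\bar U=(Y_0/G)\bar V$, so the last term vanishes. We define $\vec v=\delta V'/|\bar V'|$ and $\vec u=\delta U'/|\bar V'|$. Equation~\eqref{eq:ITM} becomes
\begin{equation}\label{eq:ITMnorm}
\delta V/|\bar V|=\vec v+\xi Y_0\,\ep,\qquad \delta U/|\bar V|=\vec u/G-\xi\,\ep .
\end{equation}
The arm round trip is
\begin{equation}\label{eq:rt}
\delta E_{\rm hi}=r_ez^2\,\delta E_{\rm ho}+r_ez\sqrt P\,(\vec s-2kx_e\ep),
\end{equation}
which is equivalent to
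\begin{equation}\label{eq:rt2}
\delta U=(Y/G)\,\delta V-\eta|\bar V|\,(\vec s-2kx_e\ep).
\end{equation}
Combining Eqs.~\eqref{eq:ITMnorm} and \eqref{eq:rt2} gives
\begin{equation}\label{eq:uraw}
\vec u=Y\vec v-G\eta\,\vec s+G\big[2k\eta x_e+(1+\Lambda)\xi\big]\ep .
\end{equation}

The displacements follow from $2kx_e=\K_ez\,\delta E_{{\rm ho},q}/\sqrt P$ and $\xi=k\alpha\chi_i\,\delta F_i$. Both involve only amplitude quadratures, which the displacements do not affect. Equations~\eqref{eq:force}--\eqref{eq:rt2} give
\begin{equation}
2kx_e=\K_e\,\frac{(1+r_e)z\,v_q-r_ez^2s_q}{1+r_ez^2},\qquad
\xi=\frac{\K_i}{2}\big[(1-\Lambda)v_q+Y_0\eta\,s_q\big].
\end{equation}
Substituting into Eq.~\eqref{eq:uraw}, we obtain
\begin{equation}\label{eq:oneport}
\vec u=Y\vec v-\vec d,\qquad \vec d=G\eta\,\big[\vec s-(Av_q+Bs_q)\,\ep\big],
\end{equation}
with $A$ and $B$ as in Eq.~\eqref{eq:AB}.

\subsection{Elimination of the common mode}

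The beamsplitter forms the combinations $X_+=\sqrt{\beta_1}X_1+\sqrt{\beta_2}X_2$ and $X_-=\sqrt{\beta_2}X_1-\sqrt{\beta_1}X_2$ for fields traveling in either direction, and hence also for $X=V',U'$. On a dark fringe, $\bar V'_j=\sqrt{\beta_j}\,\bar V'_+$. The bright-port fluctuations in units of $|\bar V'_+|$, and the dark-port fluctuations in units of $E_0=\sqrt{\beta_1\beta_2}\,|\bar V'_+|$, are then
\begin{equation}
\vec v_c=\beta_1\vec v_1+\beta_2\vec v_2,\qquad \vec v_d=\vec v_1-\vec v_2,
\end{equation}
and likewise for $\vec u$. The inverse relation is $\vec v_j=\vec v_c+\sigma_j\beta_\jb\vec v_d$.

Reflection from the PRM imposes $\vec u_c=-Y_p\vec v_c$. With Eq.~\eqref{eq:oneport}, this reads
\begin{equation}
D\,\vec v_c+\beta_1\beta_2(Y_1-Y_2)\,\vec v_d=\beta_1\vec d_1+\beta_2\vec d_2 .
\end{equation}
We solve for $\vec v_c$ and use the identity $W_j=1-\sigma_j\beta_j(Y_1-Y_2)/D$. This gives
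\begin{gather}
\vec v_j=\vec v_0+\sigma_j\beta_\jb W_j\,\vec v_d,\qquad \vec v_0=(\beta_1\vec d_1+\beta_2\vec d_2)/D,\label{eq:vj}\\
\vec u_d=Y_d\,\vec v_d-W_1\vec d_1+W_2\vec d_2 .\label{eq:ud}
\end{gather}
The amplitude component of $\vec v_0$ is explicit, $v_{0,q}=\sum_j\beta_jG_j\eta_js_{j,q}/D$. By Eq.~\eqref{eq:vj}, the terms containing $A_j$ in Eq.~\eqref{eq:ud} sum to
\begin{equation}
\sum_j\sigma_jH_jA_j\,v_{j,q}=(H_1A_1-H_2A_2)\,v_{0,q}+\kappa\,v_{d,q}.
\end{equation}
Since $\beta_jG_j\eta_j/(DH_j)=\beta_j/(Y_p+Y_\jb)$, we arrive at
\begin{equation}\label{eq:norton}
\vec u_d=(Y_d\Id+\kappa\Nm)\,\vec v_d-\vec b,\qquad
\vec b=\sum_j\sigma_jH_j\,(\Id-\mu_{ej}\Nm)\,\vec s_j .
\end{equation}
Inserting Eq.~\eqref{eq:combine} and using $\Nm^2=0$ proves Eqs.~\eqref{eq:b}--\eqref{eq:mui}. Nothing has been assumed about the output optics.

The dark port determines $v_{d,q}$ and $b_q=H_1s_{1,q}-H_2s_{2,q}$. A monitor of $v_{c,q}$ then also determines $v_{0,q}$. Because $\beta_1W_2+\beta_2W_1=1$, the map from $(s_{1,q},s_{2,q})$ to $(b_q,v_{0,q})$ has determinant $G_1G_2\eta_1\eta_2/D\ne0$. This is the property used for Eq.~\eqref{eq:witness}.

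\subsection{Signal extraction}

The field leaving the beamsplitter towards the SEM is $E_0\vec o$, with $\vec o=(\vec v_d-\vec u_d)/2$. The returning field obeys $(\vec v_d+\vec u_d)/2=\Mm\vec o$, with $\Mm=\rho_s\Rm(2\varphi_s)$. Equation~\eqref{eq:norton} becomes $\mathbb Q\,\vec o=\vec b$, where
\begin{equation}\label{eq:Q}
\mathbb Q=\Id-\Mm+(Y_d\Id+\kappa\Nm)(\Id+\Mm).
\end{equation}
The readout is $y=t_sE_0\,(\sin\zeta,\cos\zeta)\,\mathbb L_s\mathbb Q^{-1}\vec b$.

Direct expansion gives $\det\mathbb Q=\mathcal D$. For $2\times2$ matrices the adjugate is linear, reverses products, and maps $\Nm\to-\Nm$ and $\Rm(\phi)\to\Rm(-\phi)$. Therefore
\begin{equation}
\mathcal D\,\mathbb Q^{-1}=(1+Y_d)\Id-\kappa\Nm-\rho_s\Rm(-2\varphi_s)\big[(1-Y_d)\Id+\kappa\Nm\big].
\end{equation}
We multiply on the left by $(\sin\zeta,\cos\zeta)\Rm(\varphi_s)$ and use $(\sin\zeta,\cos\zeta)\Rm(\pm\varphi_s)=(\sin\zeta_\pm,\cos\zeta_\pm)$. The result is $(N_q,N_p)$, which proves Eq.~\eqref{eq:T}.

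\subsection{Independent checks}

For identical arms with $\chi_i=r_s=0$ and phase readout, set $\epsilon=r_ez^2$. Our formulas give
\begin{equation}
\theta-\mu_i=-\frac{\K_e(1+r_i)\epsilon}{(1+\epsilon)(1-r_i\epsilon)}-\frac{\K_e}{1+\epsilon}=-\frac{\K_e}{1-r_i\epsilon},
\end{equation}
which is the single-cavity result at all frequencies.

The terms $\pm1/4$ can be checked by counting bounces. At low frequency the ITM and SEM act as one mirror of reflectivity $\varrho=(r_i-r_s)/(1-r_ir_s)$, and $\Gamma^{\rm RSE}=1/(1-\varrho)$. Each of the four beams arriving at or leaving a test mass inside the arm contributes $\K/4$ times its amplitude. For a unit source after the ITM, these amplitudes sum to $(3+\varrho)\Gamma^{\rm RSE}=4\Gamma^{\rm RSE}-1$. For a unit source after the ETM, they sum to $(1+3\varrho)\Gamma^{\rm RSE}=4\Gamma^{\rm RSE}-3$. Both agree with Eq.~\eqref{eq:ratio}.

The recycled term can be checked by energy balance. A source $s_q$ in arm 1 adds the power $2P_1s_q$ to the stored energy $2L(P_1+P_2)/c$. Between the common and differential poles this energy is retained and shared by the arms. Both amplitudes then change by the fraction $s_q(f_0/if)P_1/(P_1+P_2)$. Multiplying by $\K_1-\K_2$ reproduces the second term of Eq.~\eqref{eq:muapprox}.

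\section{Detuned arms and contrast defect}\label{app:general}

Let each arm now have its own detuning $\varphi_j$ and an arbitrary loss. The arm detuning of the three-mirror model corresponds to $\varphi_1=\varphi_2$. A differential offset for DC readout corresponds to $\varphi_1=-\varphi_2$, which couples the common and differential modes. The carriers $\bar V$ and $\bar U$ are now general real two-component vectors, given by the static operating point.

Write the carrier incident on the ETM as $\sqrt P\,\Rm(\vartheta)\eq$, and let $\mathbb L=z\Rm(\varphi_j)$. Equation~\eqref{eq:combine} is unchanged, because the sources are defined relative to the local carrier. The round trip becomes $\delta U=\Ym\,\delta V-\vec\gamma$, with
\begin{gather}
\mathbb E=r_e\,\mathbb L\,\Rm(\vartheta)(\Id-\K_e\Nm)\Rm(-\vartheta)\,\mathbb L,\qquad
\Ym=(\Id-\mathbb E)(\Id+\mathbb E)^{-1},\\
\vec\gamma=r_e\sqrt P\,(\Id+\Ym)\,\mathbb L\,\Rm(\vartheta)\,\vec s .
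\end{gather}
Equations~\eqref{eq:ITM} and \eqref{eq:force} hold for any carrier. We define
\begin{equation}
\vec l^{\,T}=\bar V^T-G\bar U^T\Ym,\qquad
\vec r=\Jm\bar V+G\,\Ym\Jm\bar U,\qquad
Z=\frac{c}{k\alpha^2\chi_i}-G\,\vec l^{\,T}\Jm\bar U-\frac{1+G}{\alpha}\,\bar V^T\Jm\bar U .
\end{equation}
The ITM equation of motion is then $Z\xi=\sqrt G\,\vec l^{\,T}\delta V'+G\,\bar U^T\vec\gamma$. Equation~\eqref{eq:ITM} gives $\delta U'=G\Ym\,\delta V'+\sqrt G(\xi\vec r-\vec\gamma)$. Eliminating $\xi$ yields $\delta U'=\mathbb A\,\delta V'-\vec d\,'$, with
\begin{equation}
\mathbb A=G\left(\Ym+\frac{\vec r\,\vec l^{\,T}}{Z}\right),\qquad
\vec d\,'=\sqrt G\left(\Id-\frac{G\,\vec r\,\bar U^T}{Z}\right)\vec\gamma .
\end{equation}

At the beamsplitter, $\delta U'_\pm=\mathbb A_\pm\delta V'_\pm+\mathbb A_\times\delta V'_\mp-\vec d\,'_\pm$, where
\begin{equation}
\mathbb A_+=\beta_1\mathbb A_1+\beta_2\mathbb A_2,\qquad
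\mathbb A_-=\beta_2\mathbb A_1+\beta_1\mathbb A_2,\qquad
\mathbb A_\times=\sqrt{\beta_1\beta_2}\,(\mathbb A_1-\mathbb A_2).
\end{equation}
A power recycling cavity with detuning $\varphi_p$ imposes $\delta U'_+=-\Ym_p\,\delta V'_+$. Here $\Ym_p=(\Id-\Mm_p)(\Id+\Mm_p)^{-1}$ and $\Mm_p=r_pe^{-2i\Omega L_p/c}\Rm(2\varphi_p)$. Eliminating $\delta V'_+$ and closing the dark port as in Eq.~\eqref{eq:Q} gives
\begin{gather}
\Ym_d=\mathbb A_--\mathbb A_\times(\Ym_p+\mathbb A_+)^{-1}\mathbb A_\times,\qquad
\vec b\,'=\vec d\,'_--\mathbb A_\times(\Ym_p+\mathbb A_+)^{-1}\vec d\,'_+,\\
y=t_s\,(\sin\zeta,\cos\zeta)\,\mathbb L_s\big[\Id-\Mm+\Ym_d(\Id+\Mm)\big]^{-1}\vec b\,'.
\end{gather}
These are the general transfer factors.

The minimum over readouts also generalizes, for a fixed carrier and with arbitrary correlations among the sources, including those of Ref.~\cite{Coherence26}. Let $\vec b_h$ be the value of $\vec b\,'$ for unit strain, and let $\mathbb S_b$ be the spectral matrix of $\vec b\,'$ due to stray light, assumed invertible. For any readout $\vec w^\dagger\vec b\,'$, the Cauchy--Schwarz inequality gives
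\begin{equation}
\Sp_h=\frac{\vec w^\dagger\mathbb S_b\vec w}{|\vec w^\dagger\vec b_h|^2}\ge\frac{1}{\vec b_h^{\,\dagger}\,\mathbb S_b^{-1}\vec b_h},
\end{equation}
with equality for $\vec w\propto\mathbb S_b^{-1}\vec b_h$. Under the assumptions of the main text this is Eq.~\eqref{eq:floor}.

\section{Choice of the backscattering source node}\label{app:node}

A highly reflective mirror with surface height errors multiplies the incident field by $re^{i\phi(\vec x)}$. The reflected intensity is $r^2$ times the incident intensity at every point. In the paraxial limit the force is therefore proportional to the total incident power.

To first order, a stray field changes this power only through its overlap with the incident carrier. The backscattering model of Ref.~\cite{Flanagan94} neglects that overlap, since the stray light arrives far outside the divergence angle of the beam and recouples through $\phi(\vec x)$. The power gained by the reflected resonant mode is then balanced by an opposite interference term in the other reflected modes. Recombination exerts no force, and the source belongs just after the mirror.

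For other mechanisms, such as absorbing defects, suppose that recombination exerts an additional force $2\nu Ps_q/c$, with the same $\nu$ at all test masses. In the regime of Sec.~\ref{sec:approx}, this adds $\nu\K/4$ to every $\mu_a$. For $\nu=1$ the balanced ITM gain returns to $\Gamma^{\rm RSE}$, while the ETM gain is $\Gamma^{\rm RSE}-1/2$. The difference between the two gains, the recycled term and the variance in Eq.~\eqref{eq:Vapprox} are independent of $\nu$.

\end{document}
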